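\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\Riid}{R^*_{\rm iid}}
\newcommand{\Rdet}{R^*_{\rm det}}

\title{A short proof that Le Cam's method is tight for affine functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polyanskiy and Wu proved that the minimax quadratic risk of estimating an affine functional over a compact convex class is given, within universal constants, by the $\chi^2$-modulus of continuity, and that a sample average achieves it. We give an elementary proof, about a page long, with the same assumptions and constants. We bound the absolute bias plus a multiple of the variance. For two densities $p,q$, a fixed multiple of the bounded function $(p-q)/(p+q)$ does this, and a weighted average of finitely many such functions, suitably approximated, does it for the whole class. The proof quotes no minimax or separation theorem and no variational formula for $\chi^2$. It also covers the deterministic setting, and for families with common null sets it leads to an estimator in closed form.
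\end{abstract}

\section{Introduction}\label{sec:intro}

Two hypotheses that are hard to tell apart limit the accuracy of every estimator. This is Le Cam's two-point method. For affine functionals on convex classes it gives the correct order of the risk, and the purpose of this paper is to prove that fact as directly as possible.

Fix a Markov kernel $P=(P_\theta)$ between measurable spaces $\Theta$ and $\cX$, a nonempty class $\Pi$ of probability measures on $\Theta$, and a functional $T:\Pi\to\mathbb R$. Write $\pi P=\int P_\theta\,\pi(d\theta)$. We observe $X_1,\dots,X_n$ in one of two ways.
\begin{itemize}
\item In the \emph{iid setting}, the $X_i$ are independent with law $\pi P$ for an unknown $\pi\in\Pi$. The target is $T(\pi)$.
\item In the \emph{deterministic setting}, the $X_i\sim P_{\theta_i}$ are independent, and $\btheta=(\theta_1,\dots,\theta_n)$ is an unknown vector whose empirical distribution $\pi_{\btheta}$ lies in $\Pi$. The target is $T(\pi_{\btheta})$.
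\end{itemize}
Let $\Riid(n)$ and $\Rdet(n)$ be the minimax mean squared errors, and put
\begin{equation}\label{eq:delta}
\delta=\delta_{\chi^2}(1/\sqrt n)=\sup\Big\{T(\pi_1)-T(\pi_0):\ \pi_0,\pi_1\in\Pi,\ \chi^2(\pi_1P\|\pi_0P)\le \tfrac1n\Big\}.
\end{equation}
Here $\chi^2(\mu\|\nu)=\int(d\mu/d\nu-1)^2d\nu$ if $\mu\ll\nu$, and it is infinite otherwise. The main theorem of Polyanskiy and Wu \cite{PW} says that, under convexity and compactness assumptions,
\[
\frac{\delta^2}{(1+\sqrt e)^2}\le \Riid(n)\le\delta^2,
\]
and that the upper bound is achieved by an average $\hat T_g=\frac1n\sum_{i=1}^n g(X_i)$. They prove a counterpart for $\Rdet(n)$ as well. We reprove both results.

The difficulty lies in the upper bound, and the idea of our proof is as follows. Rescale so that $\delta=1$. It is enough to make $|\text{bias}|+\text{variance}$ at most $1$, since $x^2\le|x|$ on $[-1,1]$. This criterion is quadratic in $g$ on either side of the absolute value. Consider two members of the class with densities $p$ and $q$, one guarding against underestimation and the other against overestimation. Completing the square suggests the function
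\[
\frac n2\cdot\frac{p-q}{p+q},
\]
and its first two moments show that it works, however close or far apart $p$ and $q$ are. Compactness and one differentiation then combine these functions into a single $g$.

\subsection{Related work}

Donoho and Liu \cite{DL} showed that the Hellinger modulus governs the rate when it is H\"olderian, using a binary search over tests. Juditsky and Nemirovski \cite{JN} obtained universal constants for confidence intervals in certain exponential families by the Sion--Kakutani theorem. The proof in \cite{PW} rests on Ky Fan's minimax theorem \cite{Fan}. It is the only earlier proof of Theorem~\ref{th:iid} that we know, and Section~\ref{sec:compare} compares it with ours.

Several of our ingredients have precedents.
\begin{itemize}
\item Adding two one-sided errors and then recentering by a constant is the device of \cite[Lemma 3.1]{JN}, where the errors are logarithmic moment generating functions.
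\item The $\chi^2$-divergence to the midpoint of two laws appears in Le Cam \cite{LC}, and \cite{PW} uses it to compare moduli. Suresh \cite{Su} used $(p-q)/(p+q)$ as a robust test statistic.
\item Step 2 below is an instance of the theorem of the alternative of Fan, Glicksberg and Hoffman \cite{FGH}. We prove it in a few lines by the nearest-point argument familiar from \cite{vNM}.
\item Reading an estimator off a hardest pair, as in Section~\ref{sec:closed}, follows the approach of Donoho \cite{Do} in Gaussian noise.
\item The two-point inequality is that of Brown and Low \cite{BL}, as in \cite{PW}.
\end{itemize}
Our contribution is the quadratic criterion \eqref{eq:key} and the observation that the bounded function above verifies it with no loss in the constant.

\subsection{Organization}

Section~\ref{sec:iid} states and proves the main theorem. Its two subsections, on the original proof and on a closed form for the estimator, are not needed elsewhere. Section~\ref{sec:det} treats the deterministic setting.

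\section{Iid setting}\label{sec:iid}

We write $\E_\pi f$ and $\Var_\pi f$ for the mean and variance of $f(X)$ when $X\sim\pi P$.

\begin{theorem}[{\cite[Theorem 1]{PW}}]\label{th:iid}
Assume the following.
\begin{enumerate}
\item[A1] $T$ is affine.
\item[A2] $\Pi$ is convex.
\item[A3] $\cF$ is a linear space of functions on $\cX$ that includes the constants and is a dense subspace of each $L_2(\pi P)$, $\pi\in\Pi$.
\item[A4] $\Pi$ is compact in some topology for which $T(\pi)$, $\E_\pi f$ and $\E_\pi f^2$ are continuous in $\pi$ for every $f\in\cF$.
\end{enumerate}
Then, for every $n\ge1$,
\[
\frac{\delta^2}{(1+\sqrt e)^2}\le\Riid(n)\le\delta^2 ,
\]
and there is $g\in\cF$ such that $\hat T_g$ has risk at most $\delta^2$ at every $\pi\in\Pi$.
\end{theorem}

Note that $\delta<\infty$, because A4 makes $T$ bounded. We begin with a computation for a pair $\pi,\pi'\in\Pi$. Let $\bar\pi=(\pi+\pi')/2$. Since $\pi P+\pi'P=2\bar\pi P$, there is a measurable $\varphi:\cX\to[-1,1]$ such that $\pi P$ and $\pi'P$ have densities $1+\varphi$ and $1-\varphi$ with respect to $\bar\pi P$. Put $s=\E_{\bar\pi}\varphi^2$. As $\E_{\bar\pi}\varphi=0$, we have
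\begin{equation}\label{eq:moments}
\E_\pi\varphi=s,\qquad \E_{\pi'}\varphi=-s,\qquad \Var_\pi\varphi+\Var_{\pi'}\varphi=2s-2s^2 .
\end{equation}

\begin{lemma}\label{lem:pair}
$T(\pi)-T(\pi')\le(2+ns/2)\,\delta$.
\end{lemma}

\begin{proof}
Let $\alpha=(1+ns/4)^{-1}$ and $\pi_\alpha=\alpha\pi+(1-\alpha)\bar\pi\in\Pi$. The law $\pi_\alpha P$ has density $1+\alpha\varphi$ with respect to $\bar\pi P$. Hence $\chi^2(\pi_\alpha P\|\bar\pi P)=\alpha^2s\le1/n$, because $(1+ns/4)^2\ge ns$. By \eqref{eq:delta},
$\frac\alpha2\big(T(\pi)-T(\pi')\big)=T(\pi_\alpha)-T(\bar\pi)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iid}]
For the lower bound, suppose that $\chi^2(\mu_1\|\mu_0)\le a/n$, and that $\hat T$ has mean squared error at most $R$ about $t_i$ under $\mu_i^{\otimes n}$, for $i=0,1$. The likelihood ratio $Z=d\mu_1^{\otimes n}/d\mu_0^{\otimes n}$ satisfies $\E_0Z^2\le(1+a/n)^n\le e^a$. By Cauchy--Schwarz,
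\begin{equation}\label{eq:twopoint}
|t_1-t_0|\le\E_1|\hat T-t_1|+\E_0\big[Z\,|\hat T-t_0|\big]\le(1+e^{a/2})\sqrt R .
\end{equation}
Take $a=1$, $\mu_i=\pi_iP$ and $t_i=T(\pi_i)$, and pass to the supremum in \eqref{eq:delta}.

For the upper bound, if $\delta=0$ then $T$ is constant by Lemma~\ref{lem:pair}, and we take $g$ to be that constant. If $\delta>0$, take $g$ from Proposition~\ref{prop:key} below. Its bias $b=\E_\pi g-T(\pi)$ satisfies $|b|\le\delta$, so the risk of $\hat T_g$ is
\begin{equation}\label{eq:risk}
b^2+\frac{\Var_\pi g}{n}\le\delta\Big(|b|+\frac{\Var_\pi g}{n\delta}\Big)\le\delta^2 .
\end{equation}
\end{proof}

\begin{proposition}\label{prop:key}
Assume A1--A4 and $\delta>0$. There is $g\in\cF$ such that
\begin{equation}\label{eq:key}
|\E_\pi g-T(\pi)|+\frac{\Var_\pi g}{n\delta}\le\delta\qquad\text{for all }\pi\in\Pi .
\end{equation}
\end{proposition}

\begin{proof}
Dividing $T$ and $g$ by $\delta$, we may assume $\delta=1$. For $u=(\pi,\pi')\in\Pi^2$ define
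\[
B_\pm(\pi,f)=\pm\big(\E_\pi f-T(\pi)\big)+\tfrac1n\Var_\pi f,
\qquad
S(u,f)=2-B_-(\pi,f)-B_+(\pi',f).
\]
We want $B_\pm(\pi,g)\le1$ for all $\pi$ and both signs. Variance is concave in the law and convex in the function, so $S$ is convex in $u$ and concave in $f$. For $f\in\cF$ it is continuous in $u$.

\emph{Step 1: each pair $u$ has some $f\in\cF$ with $S(u,f)>0$.} By \eqref{eq:moments},
\[
S\big(u,\tfrac n2\varphi\big)=\Big[2+\frac{ns}2-T(\pi)+T(\pi')\Big]+\frac{ns^2}2 .
\]
The bracket is nonnegative by Lemma~\ref{lem:pair}. If $s=0$ it is at least $1$ by \eqref{eq:delta}, since then $\pi P=\pi'P$. Thus $S(u,\frac n2\varphi)>0$. Both $\pi P$ and $\pi'P$ are at most $2\bar\pi P$, so $S(u,\cdot)$ is continuous on $L_2(\bar\pi P)$. By A3 we may replace $\frac n2\varphi$ with a member of $\cF$.

\emph{Step 2: one $f\in\cF$ serves all pairs.} The open sets $\{u:S(u,f)>0\}$, $f\in\cF$, cover the compact space $\Pi^2$. Choose $f_1,\dots,f_m$ giving a finite subcover, and write $S_j=S(\cdot,f_j)$. Let $u_*$ minimize $\sum_j\max(S_j,0)^2$, and set $w_j=\max(S_j(u_*),0)$. The $w_j$ are not all zero. For any $u\in\Pi^2$ and $0<\epsilon<1$, convexity gives $S_j((1-\epsilon)u_*+\epsilon u)\le w_j+\epsilon(S_j(u)-w_j)$. Therefore
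\[
\sum_jw_j^2\le\sum_j\big(w_j+\epsilon(S_j(u)-w_j)\big)^2 .
\]
Differentiating at $\epsilon=0$ gives $\sum_jw_jS_j(u)\ge\sum_jw_j^2>0$. By concavity, $f=\sum_jw_jf_j/\sum_jw_j$ satisfies $S(u,f)>0$ for every $u$.

\emph{Step 3: centering.} Let $M_\pm=\max_\pi B_\pm(\pi,f)$. Step 2 says that $M_++M_-<2$. The function $g=f+(M_--M_+)/2$ lies in $\cF$ and satisfies $B_\pm(\pi,g)\le(M_++M_-)/2<1$ for all $\pi$.
\end{proof}

This completes the proof of Theorem~\ref{th:iid}.

\subsection{Comparison to Polyanskiy--Wu \cite{PW}}\label{sec:compare}

The original proof bounds the absolute bias plus the \emph{standard deviation}, showing that
\begin{equation}\label{eq:pw}
\inf_{g\in\cF}\sup_{\pi\in\Pi}\Big\{|\E_\pi g-T(\pi)|+\sqrt{\Var_\pi g/n}\Big\}\le\delta .
\end{equation}
To remove the absolute value it introduces a second prior and a multiplier $\xi\in[0,2]$. The resulting payoff is not jointly concave in the priors and $\xi$, so a separate reweighting argument verifies Ky Fan's ``concave-like'' condition. After the minimax theorem is applied, the inner infimum is evaluated in three cases by the variational formula for $\chi^2$, which must allow unbounded likelihood ratios and singular pairs.

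Inequality \eqref{eq:key} asks for less than \eqref{eq:pw}, which we do not reprove, but it gives the same risk bound. There is no multiplier, and ordinary convexity suffices. The inner infimum is never evaluated: we substitute one function, which is bounded even for singular pairs. What remains of convex duality is Step 2, proved above in full. Moreover, Step 1 holds with strict inequality, so we obtain an actual $g$ with risk at most $\delta^2$, whereas \eqref{eq:pw} bounds an infimum.

\subsection{Application: The estimator in closed form}\label{sec:closed}

Often the function $\varphi$ of a single pair already works, and no averaging is needed.

\begin{proposition}\label{prop:closed}
Assume A1--A4 and $\delta>0$. The function
\[
J(\pi,\pi')=T(\pi)-T(\pi')-\frac{n\delta}{2}\,s(\pi,\pi')
\]
attains its maximum on $\Pi^2$. Let $(\pi_*,\pi_*')$ be a maximizer, with associated $\bar\pi$, $\varphi$ and $s$. If $\pi P\ll\bar\pi P$ for all $\pi\in\Pi$, then
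\[
g=T(\bar\pi)+\frac{n\delta}2\Big(\varphi+\frac12\,\E_{\bar\pi}\varphi^3\Big)
\]
satisfies \eqref{eq:key}. In particular $\hat T_g$ has risk at most $\delta^2$.
\end{proposition}

The hypothesis holds whenever the $P_\theta$ have common null sets, as in Gaussian location mixtures. This $g$ is bounded, but it need not belong to $\cF$.

\begin{proof}
Again let $\delta=1$. For any pair, and any $f\in\cF$, completing the square gives
\[
\E_\pi\big(f-\tfrac1nf^2\big)-\E_{\pi'}\big(f+\tfrac1nf^2\big)=\tfrac n2s-\tfrac2n\E_{\bar\pi}\big(f-\tfrac n2\varphi\big)^2 .
\]
By A3 the supremum over $f$ is $\frac n2s$. So $s$ is lower semicontinuous by A4, and $J$ attains its maximum.

Now let $\bar\pi,\varphi,s$ refer to the maximizer, and put $f=\frac n2\varphi$ and $\kappa=\E_{\bar\pi}\varphi^3$. For a pair with densities $p,q$ with respect to $\bar\pi P$, the penalty in $J$ equals $\frac n4\int\frac{(p-q)^2}{p+q}\,d(\bar\pi P)$. The integrand has partial derivatives bounded by $3$ in absolute value. At the maximizer, where $p+q=2$, they equal $2\varphi-\varphi^2$ and $-2\varphi-\varphi^2$.

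Move either $\pi_*$ or $\pi'_*$ along a segment towards an arbitrary $\pi\in\Pi$. By dominated convergence we may differentiate under the integral, and the one-sided derivative of $J$ is nonpositive. The two resulting inequalities are
\begin{align*}
T(\pi)-\E_\pi\big(f-\tfrac1nf^2\big)&\le T(\pi_*)-\E_{\pi_*}\big(f-\tfrac1nf^2\big)=T(\pi_*)-\tfrac n4(s-\kappa)=:A_-,\\
\E_\pi\big(f+\tfrac1nf^2\big)-T(\pi)&\le\E_{\pi_*'}\big(f+\tfrac1nf^2\big)-T(\pi_*')=-T(\pi_*')-\tfrac n4(s+\kappa)=:A_+ .
\end{align*}
Hence $B_\pm(\pi,f)\le A_\pm$. Also $A_++A_-=J(\pi_*,\pi_*')\le2$ by Lemma~\ref{lem:pair}. Center as in Step 3, by adding $(A_--A_+)/2=T(\bar\pi)+\frac n4\kappa$ to $f$.
\end{proof}

\section{Deterministic setting}\label{sec:det}

Following \cite[Section 3]{PW}, let
\[
\Pi=\Big\{\pi:\int c\,d\pi\le1\Big\},\qquad T(\pi)=\int h\,d\pi ,
\]
for given functions $c,h:\Theta\to\mathbb R$. The next statement is the theorem of that section, with $1920$ in place of $2400$. The lower bound uses the product priors of \cite{PW}. We clip the estimator instead of conditioning the priors, so that \eqref{eq:twopoint} applies directly.

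\begin{theorem}\label{th:det}
Under A1--A4 we have $\Rdet(n)\le\delta^2$, achieved by $\hat T_g$ for some $g\in\cF$. Assume in addition that
\begin{enumerate}
\item[A5] $K_V=\sup_{\pi\in\Pi}\Var_{\theta\sim\pi}[h(\theta)]$ is finite;
\item[A6] $c$ is nonnegative and vanishes at some point $\theta_0$.
\end{enumerate}
Then
\[
\Rdet(n)\ge\frac{\delta^2}{1920}-\frac{K_V}{2n}.
\]
\end{theorem}

\begin{proof}
Take $g$ from Theorem~\ref{th:iid}. Under $\btheta$, the bias of $\hat T_g$ is $\E_{\pi_{\btheta}}g-T(\pi_{\btheta})$. Its variance is $n^{-2}\sum_i\Var_{X\sim P_{\theta_i}}[g(X)]$, which is at most $\frac1n\Var_{\pi_{\btheta}}g$ by concavity. So its risk is at most the iid risk at $\pi_{\btheta}$, and hence at most $\delta^2$.

For the lower bound, let $\pi_0,\pi_1$ be feasible in \eqref{eq:delta}, with $d=T(\pi_1)-T(\pi_0)\ge0$. Let $\rho_i\in\Pi$ be the mixture with weight $\frac18$ on $\pi_i$ and weight $\frac78$ on the point mass at $\theta_0$, and put $t_i=T(\rho_i)$. Then $t_1-t_0=d/8$. By joint convexity of $\chi^2$, we have $\chi^2(\rho_1P\|\rho_0P)\le\frac1{8n}$.

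Let $\hat T$ have worst-case risk $R$ in the deterministic setting, and let $\tilde T$ be its projection onto $[t_0,t_1]$. Draw $\btheta\sim\rho_i^{\otimes n}$, so that the observations are iid with law $\rho_iP$. By Markov's inequality, $\pi_{\btheta}\notin\Pi$ with probability at most $\frac18$, and on this event we use $|\tilde T-t_i|\le d/8$. On the complementary event we use
\[
(\tilde T-t_i)^2\le(\hat T-t_i)^2\le3\big(\hat T-T(\pi_{\btheta})\big)^2+\tfrac32\big(T(\pi_{\btheta})-t_i\big)^2 .
\]
Since $T(\pi_{\btheta})$ has mean $t_i$ and variance at most $K_V/n$,
\[
\E(\tilde T-t_i)^2\le3R+\frac{3K_V}{2n}+\frac18\cdot\frac{d^2}{64},\qquad i=0,1 .
\]
By \eqref{eq:twopoint} with $a=\frac18$, the right side is at least $(1+e^{1/16})^{-2}\,d^2/64$. As $e^{1/16}\le\frac{16}{15}$, we have $(1+e^{1/16})^{-2}\ge\frac{225}{961}>\frac18+\frac1{10}$. Therefore $3R+\frac{3K_V}{2n}\ge\frac{d^2}{640}$. Divide by $3$ and take the supremum over $\pi_0,\pi_1$.
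\end{proof}

\end{document}
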